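# A short proof of Lima's index bounds for free boundary minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima proved that the area index and the energy index of a free boundary minimal surface differ by at most the dimension of its Teichmüller space, and that the energy index is at most a constant times the area. We give short proofs of both statements in full generality. The first proof solves no boundary value problem. The second uses no heat kernel, Sobolev inequality or monotonicity formula. It applies the second derivative test and the area formula to linear perturbations of a single function.

## 1. Introduction

### Setting

All manifolds and maps are smooth. Let $\Sigma$ be a compact connected $d$-manifold with nonempty boundary, and let $L$ be an embedded submanifold of a Riemannian manifold $M$. Let $u:(\Sigma,\partial\Sigma)\to(M,L)$ be a *free boundary minimal immersion*: $u$ is minimal, and the outward unit conormal $\eta$ of $\partial\Sigma$ is orthogonal to $L$. We give $\Sigma$ the induced metric $\gamma$ and write $|\Sigma|$ for its volume.

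A section $V$ of $u^*TM$ is *admissible* if it is tangent to $L$ along $\partial\Sigma$. Such a $V$ is the velocity of a variation $u_t$ with $u_t(\partial\Sigma)\subset L$. (If $M$ has a boundary, extend $M$ slightly beyond it.) Along any such variation, the second derivative of the energy $\frac12\int|du_t|_\gamma^2$ at $t=0$ is given by the standard formula

$$Q_E(V)=\int_\Sigma\big(|\nabla V|^2-\langle\mathcal RV,V\rangle\big)+\int_{\partial\Sigma}\langle \mathrm{II}_L(V,V),\eta\rangle. \tag{1}$$

Here $\mathcal RV=\sum_i R^M(V,e_i)e_i$ for an orthonormal frame $e_i$ of $\Sigma$. If the velocity is a normal field $\xi$, the second derivative of the area also depends only on $\xi$, and we denote it by $Q_A(\xi)$.

The *energy index* $\operatorname{ind}_E$ is the maximal dimension of a space of admissible fields on which $Q_E$ is negative definite. The *area index* $\operatorname{ind}_A$ is defined likewise, using $Q_A$ and admissible normal fields.

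**Theorem** (Lima [10, Theorems 1 and 2]).

**(A)** *Let $\Sigma$ be an oriented surface of genus $g$ with $m$ boundary components. Put $\upsilon=0$ for the disc, $\upsilon=1$ for the annulus, and $\upsilon=6g-6+3m$ otherwise. Then, for arbitrary $M$ and $L$,*
$$\operatorname{ind}_E\le \operatorname{ind}_A\le \operatorname{ind}_E+\upsilon .$$

**(B)** *If $M$ is compact and $L=\partial M$, there is a constant $c=c(M)$ such that $\operatorname{ind}_E\le c|\Sigma|$. Hence, for oriented surfaces,*
$$\operatorname{ind}_A\le c|\Sigma|+\upsilon .$$

### Previous proofs

Ejiri and Micallef [5] proved the corresponding theorem for closed surfaces, and Lima follows their scheme.

For (A), he compares $Q_E$ and $Q_A$ by a long computation with curvature and boundary terms. He then solves a Cauchy–Riemann boundary value problem, using the Fredholm alternative, the Riemann–Roch theorem for bordered surfaces, the Maslov index and Clifford's theorem.

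For (B), he derives a free boundary Sobolev inequality from the Hoffman–Spruck inequality, following Edelen [4]. He then compares a bundle heat kernel with a scalar one and estimates the latter by the method of Cheng and Tysk [3].

Seemungal and Sharp [13] and Seemungal [12] extend this scheme to branched constant mean curvature and capillary surfaces. Karpukhin and Schulz [8] give a purely Riemannian, equivariant account of the comparison (A), using transverse-traceless tensors. Tran [14] gives an equivariant version in genus zero, using circle domains. All proofs of (B) known to me use a Sobolev inequality and a heat kernel.

### What is new

The contribution is the proof.

* **For (B)**, the whole analytic argument is replaced by Proposition 3, an explicit pointwise bound for Neumann eigenfunctions whose proof is calculus. The boundary is handled by the sign of one derivative. The proof works in every dimension and without orientability, and it bounds index plus nullity.
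* **For (A)**, negative definiteness is an open condition, so the linearized conformality equation need only be solved approximately in $L^2$. No Fredholm theory, closed range theorem or Teichmüller theory is then needed. The identity in Lemma 1 is known [5, 10, 12], and I claim no novelty for it. We obtain it from a pointwise Taylor expansion.

Apart from the variation formulas, we use only these classical facts:

* isothermal coordinates and the double of a bordered Riemann surface;
* Weyl's lemma, that weakly holomorphic $L^2$ functions are holomorphic;
* the basic facts on holomorphic differentials recalled in Lemma 2;
* Nash's isometric embedding theorem;
* the existence of an orthonormal basis of smooth Neumann eigenfunctions;
* the area formula.

Sections 2 and 3 prove the Theorem. Section 4 is a supplement, which also recovers Lima's higher-dimensional bounds.

## 2. Proof of (A)

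Let $\mathfrak X$ be the space of vector fields on $\Sigma$ that are tangent to $\partial\Sigma$. These fields are admissible. If $V$ is admissible, then $\langle V,\eta\rangle=0$ on $\partial\Sigma$. Hence its tangential part $V^\top$ lies in $\mathfrak X$, and its normal part $V^\perp=V-V^\top$ is admissible.

Let $SV$ be the trace-free part of the symmetric tensor
$$(e,e')\mapsto\langle\nabla_eV,e'\rangle+\langle\nabla_{e'}V,e\rangle ,$$
which is the first variation of the induced metric. The operator $S$ is linear.

**Lemma 1.** *For every admissible $V$,*
$$Q_E(V)=Q_A(V^\perp)+\tfrac12\|SV\|_{L^2}^2. \tag{2}$$

*Proof.* Let $u_t$ be a variation with velocity $V$ and $u_t(\partial\Sigma)\subset L$. Let $\gamma_t$ be its induced metric, with eigenvalues $a_1,a_2$ and trace-free part $\gamma_t^\circ$ relative to $\gamma$. The energy density is $e_t=(a_1+a_2)/2$ and the area density is $J_t=\sqrt{a_1a_2}$. Thus
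$$e_t^2-J_t^2=\tfrac14(a_1-a_2)^2=\tfrac12|\gamma_t^\circ|^2 .$$
Since $\gamma_t^\circ=t\,SV+O(t^2)$ and $e_t+J_t=2+O(t)$, we get
$$e_t-J_t=\tfrac14t^2|SV|^2+O(t^3).$$
Integrate over $\Sigma$ and differentiate twice at $t=0$. It remains to check that the second derivative of the area is $Q_A(V^\perp)$. The field $V^\top\in\mathfrak X$ generates diffeomorphisms $\theta_t$ of $\Sigma$. The variation $u_t\circ\theta_{-t}$ has the same area as $u_t$, maps $\partial\Sigma$ into $L$, and has velocity $V^\perp$. ∎

Let $\mathcal H$ be the orthogonal complement of $S\mathfrak X$ in the Hilbert space of $L^2$ trace-free symmetric 2-tensors.

**Lemma 2.** $\dim\mathcal H\le\upsilon$.

*Proof.* Let $h\in\mathcal H$. In an isothermal coordinate $z=x+iy$, write $\gamma=\lambda^2|dz|^2$ and $h=\operatorname{Re}(\varphi\,dz^2)$. For a tangent field $X$ with $dz(X)=\psi$ we have
$$SX=2\lambda^2\operatorname{Re}\big(\overline{\psi_{\bar z}}\,dz^2\big),\qquad \langle h,SX\rangle\,dA=4\operatorname{Re}(\varphi\,\psi_{\bar z})\,dx\,dy .$$
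Consequently
$$\operatorname{Re}\int\varphi\,\psi_{\bar z}\,dx\,dy=0 \tag{3}$$
whenever $X\in\mathfrak X$ is supported in the chart. In an interior chart $\psi$ is an arbitrary test function. Applying (3) to $\psi$ and $i\psi$, Weyl's lemma shows that $\varphi$ is holomorphic.

At the boundary, take a chart onto the upper half $D^+$ of a disc $D$. Then (3) holds for test functions that are real on the real axis. Extend $\varphi$ to $D$ by $\varphi(\bar z)=\overline{\varphi(z)}$. For any $\psi\in C_c^\infty(D)$, put $\psi^*(z)=\overline{\psi(\bar z)}$. Since $\psi+\psi^*$ is real on the axis,
$$\operatorname{Re}\int_D\varphi\,\psi_{\bar z}=\operatorname{Re}\int_{D^+}\varphi\,(\psi+\psi^*)_{\bar z}=0 .$$
So $\varphi$ is holomorphic on $D$, and it is real on the axis.

Thus $\varphi\,dz^2$ extends by reflection to a holomorphic quadratic differential on the double of $\Sigma$, a closed Riemann surface of genus $G=2g+m-1$. This embeds $\mathcal H$ as a real subspace of the space $\mathcal Q$ of all such differentials. A differential that is both real and imaginary along $\partial\Sigma$ vanishes. Hence $\mathcal H\cap i\mathcal H=0$, and $\dim_{\mathbb R}\mathcal H\le\dim_{\mathbb C}\mathcal Q$.

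It is classical that $\dim_{\mathbb C}\mathcal Q$ equals $0$, $1$ or $3G-3$ according as $G=0$, $G=1$ or $G\ge2$. These are the three values of $\upsilon$.

We need only the upper bound, which is easy. A nonzero $q\in\mathcal Q$ has $4G-4$ zeros, which settles $G\le1$. For $G\ge2$, recall that the holomorphic 1-forms have dimension $G$, and fix a nonzero one, $\omega$. It has $2G-2$ zeros, counted with multiplicity. By the residue theorem, the principal parts of the 1-form $q/\omega$ lie in a space of dimension $2G-3$. They determine $q/\omega$ up to a holomorphic 1-form. Hence $\dim_{\mathbb C}\mathcal Q\le 3G-3$. ∎

*Proof of (A).* Suppose $Q_E$ is negative definite on a space of admissible fields. By (2), $Q_A(V^\perp)<0$ for each nonzero $V$ in that space. So $V\mapsto V^\perp$ is injective there, and $\operatorname{ind}_E\le\operatorname{ind}_A$.

Conversely, let $Q_A$ be negative definite on a finite-dimensional space $W$ of admissible normal fields. By Lemma 2, the subspace $\{\xi\in W:S\xi\perp\mathcal H\}$ has a basis $\xi_1,\dots,\xi_\ell$ with $\ell\ge\dim W-\upsilon$.

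Since $\mathcal H^\perp$ is the closure of $S\mathfrak X$, we can choose $X_i\in\mathfrak X$ so that the fields $V_i=\xi_i+X_i$ have $\|SV_i\|_{L^2}$ as small as we like. Polarizing (2) gives
$$Q_E(V_i,V_j)=Q_A(\xi_i,\xi_j)+\tfrac12\langle SV_i,SV_j\rangle_{L^2}.$$
The first matrix on the right is fixed and negative definite, so the matrix on the left is negative definite for a suitable choice of the $X_i$. Hence $\operatorname{ind}_E\ge\ell\ge\dim W-\upsilon$. ∎

## 3. Proof of (B)

Let $\phi_j$ be an $L^2$-orthonormal basis of Neumann eigenfunctions of $\Sigma$, so that $-\Delta\phi_j=\lambda_j\phi_j$, $\partial_\eta\phi_j=0$ and $\lambda_j\ge0$. Let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. The following proposition holds for any compact Riemannian $d$-manifold $\Sigma$ with boundary.

**Proposition 3.** *Let $F:\Sigma\to\mathbb R^N$ be an isometric immersion, and let $b\in C^\infty(\Sigma)$ satisfy $\partial_\eta b=1$ on $\partial\Sigma$. Suppose that*
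$$|F|+|b|\le R,\qquad |\Delta F|+|\Delta b|\le H .$$
*Then for every $\Lambda\ge0$ and every $x\in\Sigma$,*
$$\sum_{\lambda_j\le\Lambda}\phi_j(x)^2\le\frac{4\,\omega_{N-d}}{\omega_N}\Big(\frac{4R\Lambda+H}{d}\Big)^d .$$

The proof combines two known ideas. One is to work at a maximum point of $\sum\phi_j^2$, as in P. Li's dimension estimates [9]. The other is the Alexandrov–Bakelman–Pucci argument, as used for isoperimetric inequalities by Cabré [2] and, on the normal bundle, by Brendle [1].

*Proof.* **Step 1: a peak function.** Let $P>0$ be the maximum of the left side, attained at $x_0$. Set
$$w=\frac1P\sum_{\lambda_j\le\Lambda}\phi_j(x_0)\,\phi_j .$$
Then
$$w(x_0)=1,\qquad \int_\Sigma w^2=\frac1P,\qquad \partial_\eta w=0,\qquad|\Delta w|\le\Lambda .$$
The last bound holds because $\sum_{\lambda_j\le\Lambda}|\phi_j(x_0)\phi_j(x)|\le P$, by Cauchy–Schwarz and the maximality of $P$. The set $U=\{w\ge\frac12\}$ has volume $|U|\le4/P$. It therefore suffices to bound $|U|$ from below.

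**Step 2: tilting the peak.** Put $f=4Rw-b$. Given $y\in\mathbb R^N$ with $|y|<1$, let $x$ be a maximum point of
$$f_y=f+\langle y,F\rangle .$$
On the boundary, $\partial_\eta f_y\le-1+|y|<0$, so $x$ is an interior point. Since $|f_y-4Rw|\le R$, we have
$$4Rw(x)+R\ge f_y(x)\ge f_y(x_0)\ge3R ,$$
so $x\in U$.

Let $z$ be the component of $y$ normal to $F$ at $x$. The vector-valued Hessian $\nabla^2F$ is the second fundamental form of $F$, so it takes normal values. The first and second derivative tests at $x$ therefore give
$$y=\Phi(x,z):=z-dF(\nabla f(x)),\qquad T(x,z):=-\nabla^2f(x)-\langle z,\nabla^2F(x)\rangle\ge0 .$$
These formulas define $\Phi$ and $T$ on the whole normal bundle of $F$. We have shown that the open unit ball of $\mathbb R^N$ is contained in $\Phi(\Gamma)$, where
$$\Gamma=\{(x,z):\ x\in U\setminus\partial\Sigma,\ |z|<1,\ T(x,z)\ge0\}.$$

**Step 3: the area formula.** In the fibre directions, $d\Phi$ is the identity of the normal space. If $x$ moves with velocity $e$ and $z$ is parallel for the normal connection, the tangential component of the derivative of $\Phi$ is $Te$. So $d\Phi$ is block triangular, with Jacobian $|\det T|$.

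On $\Gamma$ we have $T\ge0$ and
$$\operatorname{tr}T=-4R\Delta w+\Delta b-\langle z,\Delta F\rangle\le4R\Lambda+H .$$
The area formula and the arithmetic–geometric mean inequality now give
$$\omega_N\le\int_\Gamma\det T\le\Big(\frac{4R\Lambda+H}{d}\Big)^d\omega_{N-d}\,|U| .$$
Since $|U|\le4/P$, this is the claim. ∎

*Proof of (B).* Fix an isometric embedding $M\subset\mathbb R^N$. Fix also $\beta\in C^\infty(M)$ such that, on $\partial M$, $\beta=0$ and $\nabla\beta$ is the outward unit normal. Below, $C$ and $\Lambda$ denote constants that depend only on $M$ and these two choices.

Take $F=u$ and $b=\beta\circ u$. The free boundary condition gives $\partial_\eta b=1$. Minimality gives $\Delta(\chi\circ u)=\operatorname{tr}_{T\Sigma}\operatorname{Hess}_M\chi$ for every $\chi\in C^\infty(M)$. Applying this to $\beta$ and to the coordinate functions, and using compactness of $M$, we obtain
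$$|u|+|b|+|\nabla b|+|\Delta u|+|\Delta b|\le C. \tag{4}$$

Regard an admissible field $V$ as a map $\Sigma\to\mathbb R^N$. The second fundamental form of $M\subset\mathbb R^N$ is bounded, so $|\nabla V|^2\ge|dV|^2-C|V|^2$. By the divergence theorem and (4),
$$\int_{\partial\Sigma}|V|^2=\int_\Sigma\operatorname{div}\big(|V|^2\nabla b\big)\le C\int_\Sigma\big(|V||dV|+|V|^2\big).$$
Insert these two bounds in (1), where $\mathcal R$ and $\mathrm{II}_{\partial M}$ are bounded. Young's inequality then gives a constant $\Lambda\ge0$ with
$$2Q_E(V)\ge\int_\Sigma\big(|dV|^2-\Lambda|V|^2\big). \tag{5}$$

Let $k=\#\{j:\lambda_j\le\Lambda\}$. Proposition 3 and (4) give
$$k=\int_\Sigma\sum_{\lambda_j\le\Lambda}\phi_j^2\le C|\Sigma| .$$
Any space of admissible fields of dimension greater than $Nk$ contains some $V\neq0$ whose $N$ components are all orthogonal to these $k$ eigenfunctions. For this $V$ we have $\int|dV|^2>\Lambda\int|V|^2$, so $Q_E(V)>0$ by (5).

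Therefore every space of admissible fields on which $Q_E\le0$ has dimension at most $Nk\le c(M)|\Sigma|$. Together with (A), this proves the Theorem. ∎

**Remarks.** For maps into spheres, a componentwise comparison with a scalar eigenvalue problem appears in Karpukhin [7].

The constant $c$ must depend on the interior geometry of $M$, and not only on $\mathrm{II}_{\partial M}$ and the dimension. Indeed, a round 3-dimensional hemisphere of radius $\varepsilon$ has totally geodesic boundary. It contains a totally geodesic free boundary disc of area $2\pi\varepsilon^2$ whose unit normal has $Q_E=-4\pi$.

## 4. Supplement: higher dimensions

Lima's Theorem 3 gives two bounds for $d\ge3$. The first is $\operatorname{ind}_E\le c\int_\Sigma\max\{1,|\mathcal R|\}^{d/2}$. It follows from Section 3, where $d$ was arbitrary. The second follows at once from the next statement.

**Proposition 4.** *If $M$ is compact, $L=\partial M$ and $d\ge3$, then*
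$$\operatorname{ind}_A\le c(M)\int_\Sigma\big(1+|\mathrm{II}_\Sigma|^2\big)^{d/2}.$$

*Proof.* We first show that Proposition 3 gives the sharp power of the eigenvalue. Keep the notation of the proof of (B). For $0<r\le1$, put
$$F_r=\big(r\cos(u_a/r),\ r\sin(u_a/r)\big)_{a=1}^N,\qquad b_r=r\sin(b/r).$$
Then $F_r$ is an isometric immersion into $\mathbb R^{2N}$, and $\partial_\eta b_r=1$ because $b=0$ on $\partial\Sigma$. By (4), Proposition 3 applies to this pair with $R=Cr$ and $H=C/r$. Write $\mu_j=1+\lambda_j$. For $t\ge1$, the choice $r=t^{-1/2}$ gives
$$\sum_{\mu_j\le t}\phi_j^2\le Ct^{d/2}.$$
For $t<1$ the sum is empty. Summing over dyadic ranges of $\mu_j$ and using $d>2$, we get
$$\sum_{\mu_j\le t}\frac{\phi_j^2}{\mu_j}\le\sum_{s\ge0}\frac{2^{s+1}}{t}\,C(2^{-s}t)^{d/2}\le Ct^{(d-2)/2}\qquad(t>0). \tag{6}$$

We finish with the argument of Rumin [11] and Frank [6]. Let $Q_A\le0$ on a space of admissible normal fields of dimension $\ell\ge1$. Choose a basis $\xi_1,\dots,\xi_\ell$ that is orthonormal for the norm $\|\xi\|_{H^1}^2=\int(|d\xi|^2+|\xi|^2)$, and put $\sigma=\sum_i|\xi_i|^2$. The second variation formula for volume reads
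$$Q_A(\xi)=Q_E(\xi)-2\int_\Sigma|\langle\mathrm{II}_\Sigma,\xi\rangle|^2 .$$
So (5) yields
$$\ell\le\int_\Sigma p\,\sigma,\qquad p:=1+\Lambda+4|\mathrm{II}_\Sigma|^2. \tag{7}$$

Let $\Pi_t$ be the componentwise projection onto the span of the $\phi_j$ with $\mu_j\le t$. Each component of $\Pi_t\xi(x)$ is the $H^1$ inner product of the corresponding component of $\xi$ with $\sum_{\mu_j\le t}\mu_j^{-1}\phi_j(x)\phi_j$. The squared $H^1$ norm of this function is the left side of (6) at $x$. Bessel's inequality therefore gives
$$\sum_i|\Pi_t\xi_i(x)|^2\le C_1t^{(d-2)/2},\qquad C_1=C_1(M).$$
By the triangle inequality, $\sum_i|\xi_i-\Pi_t\xi_i|^2(x)\ge\sigma(x)/4$ whenever $C_1t^{(d-2)/2}\le\sigma(x)/4$. Expansion in eigenfunctions gives $\|\xi\|_{H^1}^2=\int_0^\infty\|\xi-\Pi_t\xi\|_{L^2}^2\,dt$. Hence
$$\ell=\int_\Sigma\int_0^\infty\sum_i|\xi_i-\Pi_t\xi_i|^2\,dt\ \ge\ C^{-1}\int_\Sigma\sigma^{d/(d-2)} .$$
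Hölder's inequality in (7) now gives $\ell\le\|p\|_{L^{d/2}}(C\ell)^{(d-2)/d}$. Thus $\ell\le C\int_\Sigma p^{d/2}$. ∎
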